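\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\nc}{\newcommand}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\wh}{\widehat}
\nc{\wt}{\widetilde}
\nc{\bK}{{\mathbf K}}
\nc{\bF}{{\mathbf F}}
\nc{\bP}{{\mathbf P}}
\nc{\bV}{{\mathbf V}}
\nc{\BC}{{\mathbb C}}
\nc{\BG}{{\mathbb G}}
\nc{\BH}{{\mathbb H}}
\nc{\BP}{{\mathbb P}}
\nc{\BQ}{{\mathbb Q}}
\nc{\BR}{{\mathbb R}}
\nc{\BS}{{\mathbb S}}
\nc{\BV}{{\mathbb V}}
\nc{\BZ}{{\mathbb Z}}
\nc{\CO}{{\mathcal O}}
\nc{\CL}{{\mathcal L}}
\nc{\CP}{{\mathcal P}}
\nc{\CS}{{\mathcal S}}
\nc{\fg}{{\mathfrak g}}
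\nc{\fh}{{\mathfrak h}}
\nc{\fsl}{{\mathfrak{sl}}}
\nc{\Aff}{{\mathsf A}}
\nc{\Gr}{\on{Gr}}
\nc{\ch}{\on{ch}}
\nc{\Fun}{\on{Funct}^{lc}_c}
\nc{\eps}{\varepsilon}

\title[Schwartz spaces over a 2-dimensional local field]
{Schwartz spaces of smooth affine varieties over a 2-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bF=\bK((t))$, where $\bK$ is a non-archimedean local field.
Gaitsgory and Kazhdan constructed Schwartz spaces for the $\bF$-points of
an affine space and of an algebraic group, and found central extensions that
act on them. We construct the Schwartz space of every smooth affine
$G$-variety $S$ and give a necessary and sufficient condition for a central
extension of $G(\bF)$ to act on it. Rationally, the anomaly depends only on
the equivariant class $\ch_2(TS)$. For homogeneous spaces in characteristic
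zero it is detected by the stabilizers. We show that for general $S$ it is not.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}
Let $\bK$ be a non-archimedean local field, and put $\bF=\bK((t))$.
Building on Kapranov's paper \cite{Kap}, Gaitsgory and Kazhdan \cite{GK}
defined representations of $\BG=G(\bF)$ on pro-vector spaces. They asked
whether a $G$-variety $S$ has a Schwartz space $M(\BS)$ in this category.
They expected the answer to be negative in general, and gave a construction in
two cases: the affine space (\cite{GK}, Theorem 5.5) and the group itself.

The second case is their main theorem (\cite{GK}, Theorem 5.10). It says that
when a central extension of $\BG$ acts on $M(\BG)$ by left translations, the
right translations give an action of the opposite extension, shifted by the
Tate extension of the adjoint representation.

The purpose of this paper is to extend this theorem to all smooth affine
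$G$-varieties, and to supply its converse. The extension covers every smooth
$S$ for which \cite{GK} defines the object $\BS$.

\ssec{}
In \secref{prelim} we prove that every vector bundle on a smooth affine
variety $S$ has a suitably continuous frame over $S(\bF)$. In
\secref{schwartz} we use a frame of the tangent bundle $TS$ to define a
pro-vector space $M(\BS)$, which is a module over the algebra of smooth
functions on $S(\bF)$. Up to isomorphism this module depends on no choices,
and in the two cases above it is the one of \cite{GK}.

Thus the Schwartz space always exists, and the anomaly concerns only its
symmetries.

\ssec{}
The main result, \thmref{main}, is proved in \secref{anomaly}. A central
extension of $\BG$ together with a central character gives a smooth
$\BC^*$-valued $2$-cocycle $\omega$, which we call a level. To $S$ we attach an
explicit $2$-cocycle $\theta_{TS}$ on the action groupoid of $\BG$ on $S(\bF)$.
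The theorem says that the following two conditions are equivalent, and
describes all the actions.
\begin{itemize}
\item[(A)] $\BG$ acts on $M(\BS)$ at level $\omega$, compatibly with
multiplication by functions.
\item[(A$'$)] $\omega$ and $\theta_{TS}$ are cohomologous on the action groupoid.
\end{itemize}
For $G\times G$ acting on $G$ we recover the main theorem of \cite{GK}, and
find that the level on the right given there is the only possible one.

\ssec{}
The remaining sections make the criterion effective. In \secref{chern} we show
that the rational class of $\theta_{TS}$ depends only on
$\ch_2(TS)\in CH^2_G(S)_\BQ$. Hence, whenever $\ch_2(TS)$ is a linear combination
of the classes $\ch_2$ of representations of $G$, condition (A) holds at the
corresponding level.

In the other direction, (A) implies:
\begin{itemize}
\item[(B)] For each $x\in S(\bF)$, the restriction of $\omega$ to the stabilizer
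of $x$ is cohomologous to the Tate cocycle of the representation $T_xS$.
\end{itemize}
In \secref{homog} we prove, for $\on{char}\bK=0$, that (A) and (B) are
equivalent for all affine homogeneous spaces $G/H$ and all equivariant vector
bundles over them, with no restriction on $G$, $H$ or $\omega$.

One would like (A) and (B) to be equivalent for every $S$. In
\secref{examples} we show that this is false, already for $G=GL_2$. The
condition on $\ch_2$ is not necessary either, so for general $S$ neither
condition can replace (A$'$). We also show there that no level at all acts for
$SL_3/GL_2$, and explain what goes wrong for the projective line.

\ssec{}
Let us indicate the relation to earlier work. The sequel \cite{GK2} studies
semi-invariants and representations coming from moduli of bundles, and
\cite{BK} constructs cuspidal representations of $PGL_2(\bF)$. The linear theory
is developed in \cite{OP}. I do not know of an earlier construction of $M(\BS)$
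for general affine $S$.

The form of our answer is suggested by the theory of chiral differential
operators; see \cite{AG} for groups, \cite{GMS} for homogeneous spaces, and
\cite{Ch} for the equivariant obstruction. The Tate structure on the loop space
of a smooth affine variety is due to Drinfeld \cite{Dr}. Kapranov and Vasserot
\cite{KV} expressed the determinantal gerbe of the formal loop space through
$\ch_2$, and \thmref{RR} is a counterpart of their theorem, with a different
proof. The linearization in \secref{schwartz} is the one familiar from motivic
integration \cite{DL}. The passage to ramified covers in \secref{homog} is
suggested by the theory of loop torsors \cite{GP}.

\section{Preliminaries} \label{prelim}

\ssec{}
We write $\CO=\bK[[t]]$ and let $v$ be the $t$-adic valuation; on vectors and
matrices it is the minimum over the entries. Let $\CO_\bK$ be the ring of
integers of $\bK$, $\pi$ a uniformizer, and $q=|\pi|^{-1}$ the order of the residue
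field.

Let $S\subset\Aff^N$ be a closed subscheme over $\bF$. For $n\geq0$ put
$$\BS=S(\bF),\qquad \BS_n=\{x\in\BS\mid v(x)\geq -n\},$$
and use the same notation for other letters. A subset of some $\BS_n$ is called
bounded. Taking coefficients makes $\BS_n$ a closed subset of a countable power
of the locally compact field $\bK$. Continuity and convergence refer to this
topology, unless the $t$-adic one is named.

A map from a subset of $\BS$ to $\BS'$ is {\it admissible} if on each bounded
subset it is bounded, continuous, and uniformly continuous for the $t$-adic
metrics. Morphisms of schemes give admissible maps, so the embeddings play no
role. A function from $\BS$ to a set is {\it smooth} if on each $\BS_n$ it is
locally constant and depends only on $x$ modulo some power of $t$.

All subspaces of $\BS_n$ are separable, metrizable and zero-dimensional. We use
three standard properties of such a space. Every open cover is refined by a
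partition into open sets. Every non-empty closed subset is a retract. Every
continuous open surjection onto it from a completely metrizable space has a
continuous section \cite{Mi}.

The letter $c$ will denote positive constants that depend only on the maps and
the bounded sets under consideration.

\begin{lem} \label{newton}
Let $P\subset\Aff^{N}\times S$ be a closed subscheme, smooth over $S$, whose
ideal $I$ is generated by $f=(f_1,\dots,f_r)$. For every $n$ there are $c$ and an
admissible map $\rho$, defined for $v(y)\geq-n$, $x\in\BS_n$, $v(f(y,x))\geq 2c$,
such that
$$(\rho(y,x),x)\in\BP_n,\qquad v(\rho(y,x)-y)\geq v(f(y,x))-c.$$
Modulo any given power of $t$, the map $\rho$ agrees with a polynomial map.
\end{lem}

\begin{proof}
By formal smoothness there is an $S$-endomorphism $\nu$ of $\Aff^N\times S$ with
$\nu\equiv\on{id}$ modulo $I$ and $\nu^*I\subset I^2$. Hence on our bounded set
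$$v(\nu(y)-y)\geq v(f(y))-c,\qquad v(f(\nu(y)))\geq 2v(f(y))-c.$$
Where $v(f)\geq2c$, the iterates of $\nu$ stay in the bounded set and converge
$t$-adically and uniformly. Let $\rho$ be their limit.
\end{proof}

\ssec{} \label{truncation}
From now on $S$ is smooth and of pure dimension. Apply \lemref{newton} to
$S\subset\Aff^N$ over $\on{Spec}\bF$. Fix $n$, and choose $c$ so that, for
$v(y)\geq -n$, the class of $f(y)$ modulo $t^{l-c}$ depends only on $y$ modulo $t^l$.
Let $Y_l$ be the $\bK$-scheme of Laurent polynomials $y$ with exponents in
$[-n,l)$ and $v(f(y))\geq l-c$. For $l\gg0$, truncation and $\rho$ are continuous
maps
$$\BS_n\to Y_l(\bK)\to\BS_n.$$
We denote the composition by $x\mapsto x^{(l)}$. It depends only on $x$ modulo
$t^l$, and $v(x^{(l)}-x)\geq l-c$ for a larger $c$.

In \cite{GK}, $\BS_n$ is regarded as the pro-object formed by the $Y_l(\bK)$.
For $l'\gg l$, the map $Y_{l'}(\bK)\to Y_l(\bK)$ factors through
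$\rho:Y_{l'}(\bK)\to\BS_n$. So maps from this pro-object to a topological space are
the same as continuous maps on $\BS_n$ that depend only on $x$ modulo a power of $t$.

This gives the following form of the definition in \cite{GK}, Sect.~1.9. Let
$G$ be a smooth affine group, and let $\BV$ be a pro-vector space given by a
countable system $\bV_i$ with surjective transition maps. We identify $\BV$ with
the topological vector space $\varprojlim\bV_i$. An action map
$\BG\times\BV\to\BV$ is then a family of operators $\Pi(g)$, $g\in\BG$, with the
following property: for all $k,i$ there is $i'$ such that the $\Pi(g)$, $g\in\BG_k$,
descend to maps $\bV_{i'}\to\bV_i$; these maps depend only on $g$ modulo a power of
$t$; and their value on each vector is locally constant in $g$. We call this a
{\it smooth family}. Products of smooth families are smooth.

\begin{lem} \label{retraction}
Let $Z\subset\BS$ have a smooth characteristic function, and put
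$Z_n=Z\cap\BS_n$. If $Z_n\neq\emptyset$, there is an admissible retraction $Z\to Z_n$.
\end{lem}

\begin{proof}
It is enough to retract $Z_{n+1}$ onto $Z_n$. If $r$ is a continuous retraction
and $l\gg0$, then $x\mapsto\rho\bigl(r(x^{(l)})+x-x^{(l)}\bigr)$ is an admissible one.
\end{proof}

\begin{prop} \label{sections}
Let $P\to S$ be a torsor under a smooth affine group $H$, and let $Z$ be as above.
Suppose that for every $n$ there is $k$ such that:

\noindent{\em(a)} $Z_n$ is a finite union of locally closed subsets, each of which
has a continuous section with values in $\BP_k$;

\noindent{\em(b)} every convergent sequence in $Z_n$ has a subsequence that lifts
to a convergent sequence in $\BP_k$.

\noindent Then there is an admissible section $Z\to\BP$.
\end{prop}

\begin{proof}
Call $Y\subset Z_n$ good if it has a bounded continuous section. We first show
that $Y$ is good if a non-empty closed subset $Y'\subset Y$ and its complement $U$
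are good. Let $\sigma'$ and $\sigma''$ be sections over $Y'$ and $U$, and let
$r:Y\to Y'$ be a retraction.

The division map $P\times_SP\to H$ preserves bounded sets. Translating the lifts
in (b) by elements of $\BH$, we therefore find $k'$ with the following property:
each sequence in $Y$ with limit $z\in Y'$ has a subsequence with lifts in $\BP_{k'}$
converging to $\sigma'(z)$. We may assume that $\BP_{k'}$ contains the images of
$\sigma'$ and $\sigma''$. For the same reason there is $k''\geq k'$ such that every
translate $\sigma''h$ that meets $\BP_{k'}$ lies in $\BP_{k''}$. Fix metrics on $Y$
and $\BP_{k''}$.

For $u\in U$, let $\eps(u)>0$ be the distance from $u$ to $Y'$, and let $D(u)$ be the
distance from $\sigma'(r(u))$ to the fiber of $\BP_{k'}$ over $u$. By the choice of
$k'$, $D(u)\to0$ when $u$ tends to a point of $Y'$. Choose $h_u\in\BH$ and an open
neighbourhood $U_u\subset U$ of $u$, of radius less than $\eps(u)/2$, on which
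$\sigma''h_u$ takes values in $\BP_{k''}$ at distance less than $D(u)+\eps(u)$ from
$\sigma'(r(u))$. Refine $\{U_u\}$ to a partition into open sets, and use the
corresponding $\sigma''h_u$ on each part. If $u_i'\in U_{u_i}$ tend to $z\in Y'$,
then $\eps(u_i)\to0$ and $u_i\to z$, so the values at $u'_i$ tend to $\sigma'(z)$.
We have thus extended $\sigma'$ continuously to $Y$.

It follows by induction that a set $Y$ covered by finitely many good locally
closed subsets is good. Indeed, if $C$ is one of them, then
$\overline C\setminus C$ and $Y\setminus\overline C$ are covered by the others, and we
apply the above twice. So $Z_n$ has a bounded continuous section $\sigma$.

Embed $P$ in $\Aff^N\times S$. For $l\gg0$, \lemref{newton} gives an admissible
section $\sigma_n(x)=\rho(\sigma(x^{(l)}),x)$ over $Z_n$. On $Z_n$ we have
$\sigma_n=\sigma_{n+1}h$ with $h:Z_n\to\BH$ admissible. Extend $h$ to $Z_{n+1}$ by
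\lemref{retraction} and replace $\sigma_{n+1}$ by $\sigma_{n+1}h$. Doing this
successively makes the $\sigma_n$ compatible.
\end{proof}

By a {\it frame} of a rank $d$ vector bundle $E$ on $S$ we mean a family of
isomorphisms $b_x:\bF^d\to E_x$, $x\in\BS$, which is an admissible section of the
associated $GL_d$-torsor.

\begin{thm} \label{frames}
Every vector bundle of constant rank on $S$ has a frame.
\end{thm}

\begin{proof}
Write $E$ as the image of an idempotent $N\times N$ matrix $e$ of functions on $S$.
The torsor $P$ consists of the triples $(b,b',x)$, where $b$ and $b'$ are matrices
with $b'b=1_d$ and $bb'=e_x$. Suppose that $v(e_x)\geq-c$ on $\BS_n$. Let $X$ be the
compact space of $\CO$-lattices $\Lambda$ with $\CO^N\subset\Lambda\subset t^{-c}\CO^N$,
and let $\wt Z\subset\BS_n\times X$ be the closed subset where $e_x\Lambda\subset\Lambda$.

We claim that $\wt Z\to\BS$ has a bounded continuous lift to $\BP$. By Nakayama's
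lemma, locally on $X$ we have $\Lambda=\gamma\CO^N$ with $\gamma$ continuous. The
inverse $\gamma^{-1}$ is continuous because $v(\det\gamma)$ is locally constant.
Then $e'=\gamma^{-1}e_x\gamma$ is a continuous family of idempotents with entries
in $\CO$. Near a point where it equals $e'_0$, it is conjugate to $e_0'$ by
$e'e_0'+(1-e')(1-e_0')\in GL_N(\CO)$. So locally
$e_x=\gamma_1\on{diag}(1_d,0)\gamma_1^{-1}$, where $\gamma_1^{\pm1}$ are continuous and
$v(\gamma_1^{\pm1})\geq-c$. Take for $b$ the first $d$ columns of $\gamma_1$, and for $b'$
the first $d$ rows of $\gamma_1^{-1}$. The bound is uniform, so a partition of $\wt Z$
proves the claim.

The lattice $\Lambda_x=\CO^N+e_x\CO^N$ gives a set-theoretic section of
$\wt Z\to\BS_n$. It is continuous on each of the finitely many locally closed sets
where $\dim_\bK\Lambda_x/\CO^N$ is constant. This gives condition (a) of
\propref{sections}. Condition (b) follows from the compactness of $X$.
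\end{proof}

\section{The Schwartz space on $\BS$} \label{schwartz}

\ssec{}
Let $d=\dim S$ and $L_0=\CO^d$, and let a smooth affine group $G$ over $\bF$ act
on $S$. Choose a projector $e$ of the trivial bundle $S\times\Aff^N$ onto $TS$, and a
frame $b$ of $TS$. Put $b'_x=b_x^{-1}e_x$, and define
$$\delta(x,y)=b'_x(y-x),\qquad x\oplus\xi=\rho(x+b_x\xi),\qquad
j(g,x)=b_{gx}^{-1}\circ dg\circ b_x.$$
The map $j:\BG\times\BS\to GL_d(\bF)$ is admissible, and $j(gh,x)=j(g,hx)j(h,x)$.

The next lemma says that $\BS$ is linear in any window of bounded width that lies
deep enough. We will apply it with enlarged $n$ and $w$ without comment.

\begin{lem} \label{linear}
Fix $n,k,w$, and let $m\gg0$. Let $x,y,z\in\BS_n$ be congruent modulo $t^{m-w}$, and let
$\xi\in t^{m-w}L_0$, $g\in\BG_k$. Then $x\oplus\xi\in\BS_n$ is defined, and modulo $t^{m+w}$:
\begin{enumerate}
\item $y-x\equiv b_x\delta(x,y)$;
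\item $\delta(x,z)\equiv\delta(x,y)+\delta(y,z)$;
\item $\delta(x,x\oplus\xi)\equiv\xi$;
\item $\delta(gx,gy)\equiv j(g,x)\delta(x,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $(1-e_x)(y-x)$ and $gy-gx-dg(e_x(y-x))$ lie in the square of the ideal
of the diagonal $x=y$. So their valuations are at least $2v(y-x)-c$, which gives
(1) and (4). The error in (2) is $(b'_x-b'_y)(z-y)$, and $v(b'_x-b'_y)\geq2w$ for
$m\gg0$ by admissibility. Since $b_x\xi$ is tangent to $S$, the equations of $S$ have
valuation at least $2(m-w)-c$ at $x+b_x\xi$. Now (3) follows from \lemref{newton}.
\end{proof}

\ssec{}
Write $x\sim_m y$ if $v(y-x)\geq m/2$ and $v(\delta(x,y))\geq m$. By the first
estimate in the above proof, for $m\gg0$ we have on $\BS_n$:
\begin{equation} \label{compare}
v(y-x)\geq m+c\ \Longrightarrow\ x\sim_my\ \Longrightarrow\ v(y-x)\geq m-c.
\end{equation}
By \lemref{linear}(2), $\sim_m$ is then an equivalence relation. Let $Q_{n,m}$ be
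the space $\BS_n/\!\sim_m$ with the quotient topology.

\begin{prop} \label{quotients}
Fix $n$ and $w$, and let $m\gg0$.

\noindent{\em(1)} The space $Q_{n,m}$ is Hausdorff, locally compact and totally
disconnected. The projection $\BS_n\to Q_{n,m}$ is open and has a continuous section.

\noindent{\em(2)} The map $Q_{n,m}\to Q_{n+1,m}$ is a closed embedding.

\noindent{\em(3)} The operation $\oplus$ makes $Q_{n,m+w}\to Q_{n,m}$ a trivial
principal bundle with group $t^mL_0/t^{m+w}L_0$.
\end{prop}

\begin{proof}
Suppose that $x\sim_my$ and $x_i\to x$. Put $\xi=\delta(x,y)$, $\eta=y-x-b_x\xi$, and
$y_i=\rho(x_i+b_{x_i}\xi+\eta)$. For any fixed $w'$ and $m\gg0$, \lemref{linear}(1)
gives $v(\eta)\geq m+w'$. As in the proof of \lemref{linear}(3), $y_i$ is defined and
$\delta(x_i,y_i)\equiv\xi$ modulo $t^{m+w'-c}$. Taking $w'\geq c$ we get
$x_i\sim_my_i$, while $y_i\to\rho(y)=y$. So the projection is open. The relation
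$\sim_m$ is closed, hence $Q_{n,m}$ is Hausdorff. It is also second countable.

For $l\gg m$ we have $x^{(l)}\sim_mx$, so the projection factors as
$\BS_n\to Y_l(\bK)\to Q_{n,m}$. The image of a compact open set $C\subset Y_l(\bK)$ is
compact. It contains the image of the preimage of $C$ in $\BS_n$, which is open.
So $Q_{n,m}$ is locally compact.

By \eqref{compare}, reduction modulo $t^{m-c}$ is a continuous map from $Q_{n,m}$ to a
finite-dimensional $\bK$-vector space. On its fiber through $x$, the map
$y\mapsto\delta(x,y)\bmod t^m$ is a continuous injection into another such space, by
\lemref{linear}(2). So $Q_{n,m}$ is totally disconnected, hence zero-dimensional,
and the section exists by \cite{Mi}.

Point (2) holds because $\BS_n$ is closed and saturated in $\BS_{n+1}$. For (3), let $s$
be a section of $\BS_n\to Q_{n,m}$, $y\mapsto\bar y$. By \lemref{linear}(2),(3), the
continuous maps $(z,\xi)\mapsto s(z)\oplus\xi$ and
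$y\mapsto(\bar y,\delta(s(\bar y),y))$ are mutually inverse, and they turn $\oplus$
into translation.
\end{proof}

\ssec{}
Choose an increasing function $m(n)$ such that the above holds, with $w=1$, for
$m\geq m(n)$. Give $t^mL_0/t^{m+1}L_0=\bK^d$ the Haar measure for which $\CO_\bK^d$ has
volume $1$. We define the {\it Schwartz space} as the pro-vector space
$$M(\BS)=\underset{n,\ m\geq m(n)}{\text{``}\varprojlim\text{''}}\ \Fun(Q_{n,m}).$$
Here $\Fun$ denotes locally constant compactly supported complex functions. The
transition maps are restriction in $n$ and integration along the fibers in $m$.
They commute and are surjective. An element $f\in M(\BS)$ is a compatible
collection of functions $f_m$, where $f_m$ is defined on $\BS_n$ if $m\geq m(n)$.

By \eqref{compare}, a smooth function $\phi:\BS\to\BC$ descends to $Q_{n,m}$ for
$m\gg0$. So it acts on $M(\BS)$ by multiplication.

\begin{prop} \label{rigid}
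Let $u_g$, $g\in\BG$, be a smooth family of operators on $M(\BS)$ that commute with
all smooth functions. Then $u_g$ is multiplication by $\beta(g,\cdot)$, for a unique
smooth function $\beta$ on $\BG\times\BS$.
\end{prop}

\begin{proof}
Fix $k$, $n$ and $m=m(n)$. Choose $(n',m')\geq(n,m)$ such that, for $g\in\BG_k$, the
function $(u_gf)_m|_{\BS_n}$ depends only on $f_{m'}|_{\BS_{n'}}$.

Let $l\geq m'$, and suppose that $f_l=0$ on $\BS_{n'}$. By \lemref{retraction}, there is a
smooth function $\phi$ which on $\BS_{n'}$ is the complex conjugate of $(u_gf)_l$. Then
$(\phi f)_l=0$ on $\BS_{n'}$, so $(\phi\,u_gf)_m=0$ on $\BS_n$. The latter function is the
fiberwise integral of $|(u_gf)_l|^2$. Hence $(u_gf)_l=0$ on $\BS_n$.

Thus $u_g$ induces a map $\Fun(Q_{n',l})\to\Fun(Q_{n,l})$, linear over the locally
constant functions on $Q_{n',l}$. Such a map is restriction followed by
multiplication by a unique locally constant function $\beta_l(g,\cdot)$.
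Compatibility with integration forces $\beta_{l+1}=\beta_l$ on $\BS_n$. By
uniqueness, these functions agree for different $n$; call the result $\beta$.

On $\BG_k\times\BS_n$ the function $\beta$ factors through $\BG_k\times Q_{n,m'}$. For
a compact open $C\subset Q_{n,m'}$, choose $f$ with $f_{m'}|_{\BS_n}=1_C$. Then
$\beta(g,\cdot)1_C=(u_gf)_{m'}|_{\BS_n}$. This is locally constant in $g$, and depends
only on $g$ modulo a power of $t$ that is independent of $C$. So $\beta$ is smooth.
\end{proof}

\section{The anomaly} \label{anomaly}

\ssec{The Tate cocycle}
For lattices $L\subset L'$ in $\bF^d$, give the $\bK$-vector space $L'/L$ the Haar
measure for which the image of $L'\cap\CO_\bK((t))^d$ has volume $1$. These measures
are compatible with triples $L\subset L'\subset L''$ and with multiplication by $t$.
They vary continuously with the lattices, in the sense that the $\CO_\bK$-span of a
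continuously varying basis has locally constant volume. Indeed, for a subspace of
$t^{-a}L_0/t^aL_0$ this volume is the largest absolute value of a maximal minor.

For $A\in GL_d(\bF)$, let $[A;L]\in q^\BZ$ be the function of $L$ such that $[A;L_0]=1$
and $A:L'/L\to AL'/AL$ multiplies volumes by $[A;L']/[A;L]$. Put
$$\theta(A,B)=[A;BL_0].$$
The definition gives
\begin{equation} \label{bracket}
[A;BL]\,[B;L]=\theta(A,B)\,[AB;L],\qquad [A;t^mL]=\theta(A,t)^m\,[A;L].
\end{equation}
It follows that $\theta$ is a smooth $2$-cocycle, with $\theta(1,B)=\theta(A,1)=1$. It
represents the push-out of the Tate extension under the absolute value. For
$A=\on{diag}(a_i)$ and $U=\on{diag}(u_i)$, with $a_i\in\bF^*$ and $u_i\in\bK^*$, we have
\begin{equation} \label{commutator}
\theta(U,A)=\prod_i|u_i|^{-v(a_i)},\qquad\theta(A,U)=1.
\end{equation}

\ssec{} \label{cohomology}
For an abelian group $C$, let $H^2(\BG,\BS;C)$ be the group of smooth functions
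$\alpha:\BG\times\BG\times\BS\to C$ satisfying
$$\alpha(g_1,g_2,g_3x)\,\alpha(g_1g_2,g_3,x)=\alpha(g_1,g_2g_3,x)\,\alpha(g_2,g_3,x),$$
modulo the coboundaries $\partial\beta(g,h,x)=\beta(g,hx)\beta(h,x)\beta(gh,x)^{-1}$ of
smooth functions $\beta$. The word ``cohomologous'' is always meant in this sense,
also when $S$ is a point.

A cocycle defines a central extension of the action groupoid. If two admissible
functors between such groupoids are related by an admissible natural
transformation, they induce the same map on $H^2$: conjugation by the lifts of
the transformation identifies the two pulled-back extensions.

Let $E$ be a $G$-equivariant vector bundle on $S$, with a frame $b$. Put
$$j_E(g,x)=b_{gx}^{-1}\circ g\circ b_x,\qquad
\theta_E(g,h,x)=\theta\bigl(j_E(g,hx),j_E(h,x)\bigr).$$
By the preceding remark, the class $a(E)\in H^2(\BG,\BS;\BZ)$ of $\log_q\theta_E$ does
not depend on the frame. It commutes with pull-backs. For a representation $V$ of
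$G$ we use a constant frame; then $\theta_V$ is a cocycle on $\BG$, the {\it Tate
cocycle} of $V$.

\begin{lem} \label{additive}
For an exact sequence $0\to E'\to E\to E''\to0$ of equivariant bundles,
$a(E)=a(E')+a(E'')$.
\end{lem}

\begin{proof}
Since $S$ is affine, the sequence splits non-equivariantly. So we may assume that
$j_E$ is block triangular, with diagonal blocks $j_{E'}$ and $j_{E''}$. A lattice $L$
induces lattices $L'$ and $L''$ in the subspace and in the quotient. For $i\gg0$, let
$\eta(L)$ be the ratio of the measure on $L/t^iL_0$ to the product of the measures on
$L'/t^iL'_0$ and $L''/t^iL''_0$. For block triangular $A$ and $B$,
$$\theta(A,B)=\theta(A',B')\,\theta(A'',B'')\,\frac{\eta(ABL_0)}{\eta(AL_0)\,\eta(BL_0)},$$
and $A\mapsto\eta(AL_0)$ is a smooth function on the block triangular group.
\end{proof}

\ssec{}
Let $f\in M(\BS)$ and $x\in\BS_n$. Let $L$ be a lattice with
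$t^{m+w}L_0\subset L\subset t^{m-w}L_0$, where $m$ is large in terms of $n$ and $w$; we
call such lattices {\it deep}. Put
$$f(x,L)=\int_{L/t^{m+w}L_0}f_{m+w}(x\oplus\xi)\,d\xi.$$
By \propref{quotients}(3) and Fubini's theorem, this does not depend on the window,
$f(x,t^mL_0)=f_m(x)$, and for $L\subset L'$ in a common window
\begin{equation} \label{fubini}
f(x,L')=\int_{L'/L}f(x\oplus\xi,L)\,d\xi.
\end{equation}

\begin{prop} \label{operators}
There is a unique smooth family of operators $R_g$, $g\in\BG$, on $M(\BS)$ such that
\begin{equation} \label{R}
(R_gf)(gx,AL)=[A;L]\,f(x,L),\qquad A=j(g,x),
\end{equation}
for sufficiently deep $L$, uniformly for $g$ and $x$ in bounded sets. It satisfies
$$R_1=\on{id},\qquad R_g\circ\phi=(\phi\circ g^{-1})\circ R_g,\qquad
R_gR_h=R_{gh}\circ\theta_{TS}(g,h,\cdot).$$
\end{prop}

\begin{proof}
Let $g\in\BG_k$ and $y\in\BS_n$. Then $x=g^{-1}y$ lies in a fixed $\BS_{n'}$, and there
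is a fixed $w$ with $t^wL_0\subset A^{\pm1}L_0$. For $m\gg0$ we must put
$$(R_gf)_m(y)=[A;L]\,f(x,L),\qquad L=t^mA^{-1}L_0.$$
By \eqref{bracket}, $[A;L]=\theta(A,t)^m\theta(A,A^{-1})$. So both $L$ and $[A;L]$ depend
only on $(g,y)$ modulo a power of $t$ {\it which is independent of $m$}.

By \lemref{linear}(4), $g^{-1}$ maps the $\sim_m$-class of $y$ onto the set of
$x'\sim_{m-w}x$ with $\delta(x,x')\in L$. Hence $(R_gf)_m(y)$ depends only on the
$\sim_m$-class of $y$, on $g$ modulo a fixed power of $t$, and on $f_{m+w}|_{\BS_{n'}}$.

Trivialize the bundle $Q_{n',m+w}\to Q_{n',m-w}$. Then $f(x,L)$ is the integral of a
locally constant compactly supported function over an affine subspace of a fiber.
The subspace and its measure vary continuously, so $(R_gf)_m(y)$ is locally constant
in $(g,y)$. Choose a compact set $D\subset\BS_{n'}$ mapping onto the support of
$f_{m+w}$. The support of $(R_gf)_m$ lies in the image of $gD\cap\BS_n$. So it stays in
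a compact set when $g$ runs through a convergent sequence. Therefore
$g\mapsto(R_gf)_m$ is a locally constant map $\BG_k\to\Fun(Q_{n,m})$.

Now let $L'\supset L$ be a lattice in a window of bounded width. By \lemref{linear},
$g^{-1}(y\oplus A\xi)\sim_{m+w}x\oplus\xi$ for $\xi\in L'$. The substitution $\zeta=A\xi$
and \eqref{fubini} give
$$\int_{AL'/AL}(R_gf)_m(y\oplus\zeta)\,d\zeta
=\frac{[A;L']}{[A;L]}\int_{L'/L}[A;L]\,f(x\oplus\xi,L)\,d\xi=[A;L']\,f(x,L').$$
For $L'=t^{-1}L$ this says that the functions $(R_gf)_m$ are compatible, so they define
a smooth family. For general $L'$ it is \eqref{R}. The three identities follow from
\eqref{R} and the first formula in \eqref{bracket}.
\end{proof}

Given two choices of the embedding, the projector and the frame, \lemref{linear}(4)
holds for the identity map of $S$, with $j$ replaced by the transition matrix of the
frames. So \eqref{R} defines maps in both directions between the two Schwartz spaces.
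Their compositions are multiplications by invertible smooth functions. Hence
{\it up to isomorphism, $M(\BS)$ with its action of smooth functions depends only on $S$}.

\ssec{}
A {\it level} is a smooth $2$-cocycle $\omega:\BG\times\BG\to\BC^*$. An {\it action of
level $\omega$} on $M(\BS)$ is a smooth family of invertible operators such that
$$\Pi(g)\Pi(h)=\omega(g,h)\Pi(gh),\qquad\Pi(g)\circ\phi=(\phi\circ g^{-1})\circ\Pi(g)$$
for all smooth functions $\phi$. The second condition ties the operators to the given
action of $G$ on $S$.

Let $\wh G$ be a central extension of $G((t))$ by $G_m$, as in \cite{GK}, Sect.~2.14.
Over each $\BG_k$ the corresponding torsor comes from a $\bK$-scheme of finite type, over
whose $\bK$-points it has a continuous section. \lemref{retraction} allows us to make
these sections compatible in $k$. Applying a smooth character of $\bK^*$ to the
resulting cocycle gives a level $\omega$. By \secref{truncation}, an action of level
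$\omega$ is a representation of $\wh\BG$ in the sense of \cite{GK}, with this central
character, that is compatible with multiplication by functions.

\begin{thm} \label{main}
Let a smooth affine group $G$ act on a smooth affine variety $S$ over $\bF$, and let
$\omega$ be a level. Then $M(\BS)$ carries an action of level $\omega$ if and only if
$$[\omega]=[\theta_{TS}]\quad\text{in }H^2(\BG,\BS;\BC^*).$$
The actions of level $\omega$ are exactly the families $\Pi(g)=R_g\circ\beta(g,\cdot)$,
where $\beta:\BG\times\BS\to\BC^*$ is smooth and $\theta_{TS}\cdot\partial\beta=\omega$.
\end{thm}

\begin{proof}
For any smooth $\beta:\BG\times\BS\to\BC^*$, the family $\Pi(g)=R_g\circ\beta(g,\cdot)$ is
smooth, invertible and compatible with functions. By \propref{operators},
$$\Pi(g)\Pi(h)=\Pi(gh)\circ(\theta_{TS}\cdot\partial\beta)(g,h,\cdot).$$
So it has level $\omega$ exactly when $\theta_{TS}\cdot\partial\beta=\omega$.

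Conversely, let $\Pi$ be an action. The operators
$R_g^{-1}=\theta_{TS}(g^{-1},g,\cdot)^{-1}\circ R_{g^{-1}}$ form a smooth family. Hence
$R_g^{-1}\Pi(g)$ is a smooth family that commutes with functions. By \propref{rigid}
it is multiplication by a smooth function $\beta$. Since $\Pi(g)$ is invertible, $\beta$
has no zeros.
\end{proof}

Restricting to the stabilizer $G_x$ of a point, we obtain:

\begin{cor} \label{necessary}
If $M(\BS)$ carries an action of level $\omega$, then for every $x\in\BS$ the restriction
of $\omega$ to $G_x(\bF)$ is cohomologous to $\theta_{T_xS}$.
\end{cor}

\ssec{}
Let us compare this with \cite{GK}. For $S=\Aff^d$ with the constant frame,
$Q_{n,m}=t^{-n}L_0/t^mL_0$. The $R_g$ give the action of the Tate extension of $GL_d(\bF)$
from \cite{GK}, Theorem 5.5.

Let $G$ be defined over $\bK$, and let $G\times G$ act on $S=G$ by $g_1xg_2^{-1}$. Take the
left-invariant frame given by a $\bK$-basis of $\fg$. Then $j=\on{Ad}(g_2)$, and by
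\lemref{linear}(4) the $\sim_m$-classes are the cosets of the $m$-th congruence subgroup.
So $M(\BS)$ is the space $M(\BG)$ of \cite{GK}. A section of $\wh\BG$ as above identifies it
with the twisted space $M_c(\BG)$ as well. For a level $\omega$ on $\BG$, the function
$$\beta((g_1,g_2),x)=\omega(g_1,x)\,\omega(g_1xg_2^{-1},g_2)^{-1}$$
has coboundary $\omega(g_1,h_1)\,\omega(g_2,h_2)^{-1}$. Combining this with
\corref{necessary} at $x=1$, we see that {\it $M(\BG)$ carries commuting left and right
actions of levels $\omega$ and $\omega'$ if and only if $\omega\omega'$ is cohomologous to
$\theta_\fg$}. The ``if'' part is \cite{GK}, Theorem 5.10, written in our normalization.

\section{The second Chern character} \label{chern}

\ssec{}
Let $W$ be a virtual representation of a split torus, in which the weight $\chi$ has
multiplicity $m_\chi$. It defines a quadratic form on cocharacters,
$$\kappa_W(\lambda)=\sum_\chi m_\chi\langle\chi,\lambda\rangle^2.$$

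\begin{lem} \label{universal}
Let $W$ be a virtual representation of $GL_r$ over $\bK$ with $\kappa_W=0$ on the diagonal
torus $T$. Then $a(W)=0$.
\end{lem}

\begin{proof}
Write $W=W_+-W_-$ and $L_\pm=W_\pm\otimes\CO$. The relative determinant lines
$$\CL_g=\det(L_+,gL_+)\otimes\det(L_-,gL_-)^{-1}$$
form a line bundle $\CL$ on the affine Grassmannian $\Gr$ of $GL_r$. Our Haar measures
define a continuous $q^\BZ$-valued norm on $\CL$. The natural isomorphism
$\CL_g\otimes\CL_h\to\CL_{gh}$, whose sign is irrelevant here, multiplies norms by
$\theta_W(g,h)$, where $\theta_W=\theta_{W_+}/\theta_{W_-}$.

The group $T(\CO)$ acts on $\CL_{t^\lambda}$ through the character
$-\sum m_\chi\langle\chi,\lambda\rangle\chi$ of $T$, which is zero. The reduced components
of $\Gr$ are indexed by $\deg g=v(\det g)$, and they are translates of $\Gr_{SL_r}$ by
elements $t^\lambda$. For $r\geq2$, a line bundle on $\Gr_{SL_r}$ is trivial if it has degree
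zero on the one-dimensional Schubert variety \cite{Fa}. The torus $T$ acts non-trivially on
the translates of this projective line, and its weights in $\CL$ at the two fixed points
are equal. So $\CL$ has degree zero on them. Hence $\CL$ has a nowhere vanishing section $s$
on the reduced Grassmannian, with $s(1)=1$. For $r=1$ this is clear.

Write $s(g)s(h)=u(g,h)s(gh)$. Then $U=|u|=\theta_W\cdot\partial\|s\|$ is cohomologous to
$\theta_W$. Each component of $\Gr$ is an increasing union of connected projective
varieties, so $U(g,h)$ depends on $h$ only through $\deg h$. In particular it is $1$ if
$\deg h=0$. For such $h$ the cocycle identity gives
$$U(gh,t^\lambda)=U(g,t^\lambda)\,U(h,t^\lambda).$$
The subgroup $\deg h=0$ is generated by the perfect group $SL_r(\bF)$ and by $T(\CO)$, and
the character $U(\cdot,t^\lambda)$ is trivial on both. So $U$ is pulled back under $\deg$ from
a cocycle on $\BZ$, and every such cocycle is a coboundary.
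\end{proof}

\begin{thm} \label{RR}
There is a linear map $CH^2_G(S)_\BQ\to H^2(\BG,\BS;\BQ)$ that sends $\ch_2(E)$ to $a(E)$
for every equivariant vector bundle $E$.
\end{thm}

\begin{proof}
We may assume that $S$ is not a disjoint union of two non-empty $G$-stable open sets, so
that ranks are constant. Let $K$ be the Grothendieck ring of equivariant bundles on $S$,
tensored with $\BQ$, and let $J$ be the ideal of classes of rank zero. By \lemref{additive},
$a$ is a linear map on $K$.

If $E$ has rank $r$ and $W$ is a representation of $GL_r$, then a frame of $E$ induces a frame
of the associated bundle $W(E)$. So $a(W(E))$ is the pull-back of $a(W)$ under $j_E$. Apply
\lemref{universal} to the virtual representations with characters
$$\sum_i(x_i^2-4x_i)\qquad\text{and}\qquad
\sum_{i_1<i_2<i_3}(x_{i_1}-1)(x_{i_2}-1)(x_{i_3}-1).$$
In terms of the Adams and $\gamma$-operations, we get
$$a(\psi^2E)=4a(E),\qquad a(\gamma^3(E-r))=0.$$
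The classes $E-\on{rk}E$ span $J$ and are closed under addition. Moreover,
$$\xi_1\xi_2\xi_3=\sum_{\Sigma\subset\{1,2,3\}}(-1)^{3-|\Sigma|}\,
\gamma^3\Bigl(\sum_{i\in\Sigma}\xi_i\Bigr).$$
Hence $a(J^3)=0$.

Let $\wh K$ be the completion of $K$ along the augmentation ideal of the representation ring
of $G$. This ideal maps into $J$, so $a$ extends to $\wh K$. So does $\psi^2$, and
$a\circ(\psi^2-4)=0$ on $\wh K$. For smooth $S$, the equivariant Riemann--Roch theorem
\cite{EG2} says that
$$\ch:\wh K\to\prod_{i\geq0}CH^i_G(S)_\BQ$$
is an isomorphism. The operator $\psi^2$ acts on the $i$-th factor by $2^i$. So the kernel of
$\ch_2$ is the image of $\psi^2-4$, and $a$ vanishes on it.
\end{proof}

Extending scalars to $\BC$, applying $z\mapsto q^z$, and using \thmref{main}, we obtain:

\begin{cor} \label{sufficient}
Suppose that $\ch_2(TS)=\sum z_i\ch_2(V_i)$ in $CH^2_G(S)\otimes\BC$, where $V_i$ are
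representations of $G$ and $z_i\in\BC$. Then $M(\BS)$ carries an action of level
$\prod\theta_{V_i}^{z_i}$.
\end{cor}

\section{Homogeneous spaces} \label{homog}

\ssec{}
In this section $\on{char}\bK=0$. Let $H\subset G$ be linear algebraic groups over $\bK$
such that $G/H$ is affine.

\begin{thm} \label{stabilizers}
Let $S$ be $G/H$, or the total space of an equivariant vector bundle on $G/H$. Then
$M(\BS)$ carries an action of level $\omega$ if and only if, for every $x\in(G/H)(\bF)$,
the restriction of $\omega$ to $G_x(\bF)$ is cohomologous to $\theta_{T_xS}$.
\end{thm}

The proof rests on the following description of the orbits.

\begin{prop} \label{orbits}
Let $S=G/H$. For every $n$ there are $k$ and a finite set $\Sigma\subset\BS$ such that:

\noindent{\em(1)} $\BS_n\subset\BG_k\cdot\Sigma$;

\noindent{\em(2)} if $x_i\to x$ in $\BS_n$, then along a subsequence $x_i=g_ix$ with
$g_i\to1$ in $\BG_k$.
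\end{prop}

\begin{proof}
Let $H'$ be a Levi subgroup of $H$. The map $G/H'\to G/H$ is a tower of affine space
bundles over an affine base, so it has an algebraic section. Thus we may assume that $H$ is
reductive, possibly disconnected. If $G\subset GL_N$, then $G/H$ is closed in the affine
variety $GL_N/H$. An element of $GL_N$ that takes one point of $G/H$ to another belongs to
$G$. So we may also assume that $G=GL_N$.

Realize $S$ as the closed orbit of a vector $x_0$ in a representation $V$ over $\bK$. Write
$x_\chi$ for the weight components of a vector $x$. For $\lambda\in\BR^N$ put
$$Z^\lambda=\{x\in\BS\mid v(x_\chi)\geq\langle\chi,\lambda\rangle\text{ for all }\chi\}.$$

\medskip\noindent{\it Step 1. The set $\BS_n$ is covered by finitely many sets
$GL_N(\CO)\cdot Z^\lambda$ with $\lambda\in\BQ^N$.}

Over $\overline\bK$, there is a non-zero function $f$ on $S$ and a subvariety of $G$ that is
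finite and surjective over $\{f\neq0\}$. Finitely many translates $f_i$ of $f$ generate the
unit ideal, so $\min_iv(f_i(x))$ is bounded above on $\BS_n$. By integrality, each
$x\in\BS_n$ is therefore $gx_0$, with $g\in GL_N(\bF')$ for a finite Galois extension
$\bF'/\bF$ and $v(g^{\pm1})\geq-c$. Here $c$ depends only on $n$.

Consider the building of norms on $(\bF')^N$, with distances normalized by $v(t)=1$. It is a
complete CAT(0) space. Its points have the form $h\cdot\lambda$, with $h\in GL_N(\bF')$ and
$\lambda\in\BR^N$, and each of them induces a norm on $V\otimes\bF'$. Let $C$ be the set of
points at which $x$ has norm at most $1$. Explicitly, $h\cdot\lambda\in C$ if and only if
$v((h^{-1}x)_\chi)\geq\langle\chi,\lambda\rangle$ for all $\chi$. The set $C$ is closed, convex
and Galois-stable, and it contains $g\cdot0$. So the point of $C$ nearest to the origin is
Galois-fixed and lies at bounded distance from the origin.

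The extension $\bF'/\bF$ is tame. By Rousseau's theorem (see \cite{Pr}), the Galois-fixed
points then form the building over $\bF$. So our point is $\gamma\cdot\lambda$, with
$\gamma\in GL_N(\CO)$ and $\lambda$ in a fixed bounded subset of $\BR^N$. This means that
$x\in\gamma Z^\lambda$. The set $Z^\lambda$ depends only on the integers
$\lceil\langle\chi,\lambda\rangle\rceil$, for which there are finitely many possibilities.
For each of them there is a rational $\lambda'$ with
$\langle\chi,\lambda'\rangle\leq\lceil\langle\chi,\lambda\rangle\rceil$ for all weights $\chi$, and
then $Z^\lambda\subset Z^{\lambda'}$.

\medskip\noindent{\it Step 2.} Let $\lambda\in\frac1e\BZ^N$, put $s=t^{1/e}$, and consider
the parahoric subgroup
$$\bP^\lambda=\BG\cap t^\lambda GL_N(\bK[[s]])t^{-\lambda}.$$
{\it We claim that $\bP^\lambda$ has finitely many orbits on $Z^\lambda$, and that if $y_i\to y$
in $Z^\lambda$, then $y_i=p_iy$ for $i\gg0$, with $p_i\to1$ in $\bP^\lambda$.}

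Let the group scheme $\mu_e$ act on $s$ by scaling, and on $S$ and $G$ through the
cocharacter $e\lambda$ (on $G$ by conjugation). Let $\CS$ and $\CP$ be the fixed point schemes
in the Weil restrictions of $S$ and $G$ from $\bK[[s]]$ to $\CO$. Applying $t^{-\lambda}$
identifies $Z^\lambda$ with $\CS(\CO)$ and $\bP^\lambda$ with $\CP(\CO)$. Weil restriction and
tame fixed points preserve smoothness of morphisms (\cite{Ed}, Sects.~2 and 3). So $\CS$,
$\CP$ and the map $\CP\times\CS\to\CS\times\CS$, $(p,y)\mapsto(py,y)$, are smooth.

Near the identity section, the orbit map of $y$ thus factors through an \'etale map to
$\CS\times\Aff^r$. An \'etale map induces a local homeomorphism on $\CO$-points, because the
induced map is the base change of the one on $\bK$-points. This gives the $p_i$. By Hensel's
lemma, the orbits of $\CP(\CO)$ on $\CS(\CO)$ correspond to those of $\CP(\bK)$ on $\CS(\bK)$.
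The geometric orbits in the special fiber are open, hence finite in number. Each contains
finitely many rational orbits, by the theorem of Borel and Serre (\cite{Se}, III.4.4).

\medskip\noindent{\it Step 3.} The sets $GL_N(\CO)\bP^\lambda$ are bounded, so (1) follows. For
(2), pass to a subsequence with $x_i=\gamma_iy_i$, where $\gamma_i\in GL_N(\CO)$,
$y_i\in Z^\lambda$, and $\lambda$ is fixed. The images of the $\gamma_i$ in the partial affine flag
variety $\BG/\bP^\lambda$ lie in the compact set of $\bK$-points of a projective variety, over
which $\BG\to\BG/\bP^\lambda$ has local sections. After passing to a further subsequence and
changing $\gamma_i$ and $y_i$ by elements of $\bP^\lambda$, we may assume that $\gamma_i\to\gamma$
in the closure of $GL_N(\CO)\bP^\lambda$. Then $y_i\to\gamma^{-1}x$ in $Z^\lambda$. By Step 2,
$x_i=\gamma_ip_i\gamma^{-1}x$ with $p_i\to1$.
\end{proof}

\ssec{Proof of \thmref{stabilizers}}
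Necessity is \corref{necessary}. If $S$ is a vector bundle over $G/H$, then by
\lemref{additive} the class of $\theta_{TS}$ is pulled back from its restriction to the zero
section. So it suffices to show, for $S=G/H$, that a smooth cocycle $\alpha$ is a coboundary
if its restriction to every stabilizer is.

Apply \lemref{newton} to the smooth map $G\times S\to S\times S$, $(g,x)\mapsto(x,gx)$,
starting from the approximate solution $g=1$. For each $n$ we get $l$ and an admissible map
$\gamma$ to $\BG$ such that
\begin{equation} \label{close}
y=\gamma(x,y)\,x\qquad\text{for }x,y\in\BS_n,\quad x\equiv y\bmod t^l.
\end{equation}
Together with \propref{orbits}, this shows that the $\BG$-orbit of $x$ is a smooth function
of $x$, with finitely many values on each $\BS_n$.

Let $Z=\BG\cdot z$ be an orbit. We check the conditions of \propref{sections} for the
$G_z$-torsor $G\to S$, $g\mapsto gz$. By \propref{orbits}, $Z_n\subset\BG_kz$ for some $k$,
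and condition (b) holds.

For (a), take $l'\gg l$ and let $Y=Y_{l'}$ be the scheme attached to $\BG_k$ in
\secref{truncation}. The map $y\mapsto\rho(y)z\bmod t^l$ on $Y(\bK)$ is polynomial over $\bK$, and
its image contains the reduction of $Z_n$. By generic smoothness and Noetherian induction, $Y$
is a finite union of locally closed subvarieties, each mapping smoothly to a smooth locally
closed subvariety of the target. By the implicit function theorem, the image of $Y(\bK)$ is
then a finite union of locally closed sets with continuous sections. On the preimage in $Z_n$
of each of them we get a continuous map $x\mapsto g(x)\in\BG_k$ with $g(x)z\equiv x\bmod t^l$.
We correct it to a section by \eqref{close}.

Choose a base point in each orbit, and let $z(x)$ be the base point of the orbit of $x$. By
\propref{sections} there is an admissible $\sigma:\BS\to\BG$ with $x=\sigma(x)z(x)$. The functor
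$$(g,x)\mapsto\bigl(\sigma(gx)^{-1}g\,\sigma(x),\,z(x)\bigr)$$
is admissible, and $\sigma$ is an isomorphism between it and the identity functor. By
\secref{cohomology}, $\alpha$ is cohomologous to its pull-back under this functor. If
$\alpha=\partial\beta_z$ on $G_z(\bF)$ for each base point $z$, then this pull-back is the
coboundary of the smooth function $\beta_{z(x)}(\sigma(gx)^{-1}g\sigma(x))$. \qed

\section{Examples} \label{examples}

\ssec{}
We begin with a case where the answer is numerical. The characteristic of $\bK$ is arbitrary.

\begin{cor} \label{numerical}
Let $H\subset G$ be a split connected reductive subgroup, $W$ a representation of $H$, and
$S=G\times^HW$. Let $V_i$ be representations of $G$, and $z_i\in\BR$. Then $M(\BS)$ carries an
action of level $\prod\theta_{V_i}^{z_i}$ if and only if
$$\sum z_i\,\kappa_{V_i}=\kappa_{\fg/\fh}+\kappa_W$$
on a split maximal torus of $H$.
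\end{cor}

\begin{proof}
For commuting $g$ and $h$, the ratio $\omega(g,h)/\omega(h,g)$ depends only on the class of
$\omega$. By \eqref{commutator}, for $\omega=\theta_V$, $g=\lambda(\pi)$ and $h=\lambda(t)$ it equals
$q^{\kappa_V(\lambda)}$. So the condition is necessary, by \corref{necessary}. Conversely,
$CH^2_G(S)_\BQ=CH^2_H(\on{pt})_\BQ$ is the space of Weyl-invariant quadratic forms \cite{EG1},
and $\ch_2(V)$ corresponds to $\kappa_V/2$. So \corref{sufficient} applies.
\end{proof}

For example, let $G$ be split and simple, with split maximal torus $T$. For $S=G/T$ and real
$z$, the level $\theta_\fg^z$ acts only when $z=1$. In particular, $\BG$ itself does not act.

Next, let $G=SL_3$ and let $S=SL_3/GL_2$ be the variety of decompositions of the standard
representation into a line and a plane. The cocharacter $\lambda=(1,-1,0)$ fixes the three
coordinate decompositions. The number $\kappa_{T_xS}(\lambda)$ is $4$ at one of them and $10$ at the
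other two. By \corref{necessary}, no level at all acts on $M(\BS)$.

The same variety shows that the hypothesis of \corref{sufficient} is not necessary. It is an
affine bundle over the projective plane, and $\ch_2(TS)$ is three times the square of the
hyperplane class. So the hypothesis fails for the trivial group, which certainly acts.

\ssec{}
We now show that \thmref{stabilizers} does not extend to all smooth affine varieties. Let
$\on{char}\bK=0$, let $G=GL_2$, and let $V$ be its standard representation. Put
$$S=\{(x,y,z)\in\fsl_2^3\mid\det x=\det y,\ \on{tr}(yz)=1\},$$
$$E_{(x,y,z)}=\{A\in\on{End}(V)\mid Ay=xA\}.$$
The group $G$ acts by $x\mapsto gxg^{-1}$ and $A\mapsto gA$, and fixes $y$ and $z$. Since
$y\neq0$, the two invariant equations have independent differentials. So $S$ is smooth, and
$TS=\fsl_2+4$ in the equivariant Grothendieck group. Zariski locally $y$ has a cyclic vector.
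Evaluation of $A$ on it is a $G$-equivariant isomorphism $E\simeq V$, because $x^2=y^2$ is a
scalar. In particular, $E$ is a vector bundle. Let $\wt S$ be its total space.

\begin{prop} \label{counter}
The level $\omega=\theta_{\fsl_2}\theta_V$ satisfies the condition of \corref{necessary} at every
point of $\wt S(\bF)$. However, $M(\wt\BS)$ carries no action of level $\omega$.
\end{prop}

Since $\bK$ is arbitrary of characteristic zero, extending the field does not remove the
discrepancy.

\begin{proof}
The first assertion follows from the local isomorphisms $E\simeq V$ and \lemref{additive}.
Suppose that there is an action. By \thmref{main} and restriction to the zero section, the
real cocycle $\alpha=\log_q(\theta_E/\theta_V)$ is a coboundary on the groupoid of $\BG$ acting on
$\BS$.

For $\eps\in\bK$ let $p_\eps=(y_\eps,y_\eps,z_\eps)\in\BS_2$, where
$$y_\eps=\begin{pmatrix}t-\eps^2&\eps\\-\eps^3&\eps^2-t\end{pmatrix},\qquad
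z_\eps=\frac1{2t^2}\begin{pmatrix}t+\eps^2&-\eps\\ \eps^3&-t-\eps^2\end{pmatrix}.$$

Let a second copy of $G$ act by conjugation on $y$ and $z$, by $A\mapsto Ag^{-1}$ on $E$, and
trivially on $V$. Then $\alpha$ defines a central extension by $\BR$ of the groupoid of
$\BG\times\BG$, which has a smooth splitting over the first factor. Put $D=\on{diag}(\pi,1)$ and
$\tau=(D,D)$. Conjugation by the lifts of $\tau$ gives a second smooth splitting. The difference of
the two is a smooth function $\varphi:\BG\times\BS\to\BR$ with
$$\varphi(gh,p)=\varphi(g,hp)+\varphi(h,p).$$
The element $\tau$ fixes $p_0$ and acts trivially on $E_{p_0}$, the space of diagonal matrices. For
diagonal $g$, the number $\varphi(g,p_0)$ is the commutator of the lifts of $\tau$ and $g$, and only
$V$ contributes to it. By \eqref{commutator}, after changing the sign of $\varphi$ if necessary,
$$\varphi(\on{diag}(a_1,a_2),p_0)=v(a_1).$$

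Take $\eps=\pi^r$ with $r\gg0$, and write $y=y_\eps$. The points $D^ip_\eps$, $0\leq i\leq2r$, tend to
$p_0$ uniformly in $i$ as $r\to\infty$. So $\varphi(D,D^ip_\eps)=0$ for all these $i$, and
$\varphi(D^{2r},p_\eps)=0$. The matrix
$$h=\begin{pmatrix}2t-\eps^2&\eps\\-\eps&1\end{pmatrix}$$
has determinant $2t$, and tends to $\on{diag}(2t,1)$ within a bounded subset of $\BG$. Hence, viewing
$\pi$ and $2t$ as scalar matrices,
$$\varphi(h,p_\eps)=1,\qquad\varphi(\pi,p_\eps)=0,\qquad\varphi(2t,p_\eps)=1.$$

The group $\bF[y]^*$ fixes $p_\eps$, so $\varphi(\cdot,p_\eps)$ is a homomorphism on it. The identity
$h\eps^2=D^{2r}(t+y)$ gives $\varphi(t+y,p_\eps)=1$. Since $y^2=t^2-2t\eps^2$, the element
$$u=\frac{t+y}{t-y}=\frac{(t+y)^2}{2t\eps^2}$$
satisfies $\varphi(u,p_\eps)=2-1=1$.

On the other hand, $y^2$ is a uniformizer of $\bF$. So $\bF[y]=\bK((y))$ and $u^2\in1+y\bK[[y]]$.
By the binomial formula, $u^{2\cdot i!}\to1$ within a bounded subset of $\BG$ as $i\to\infty$. Thus
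$2\cdot i!=\varphi(u^{2\cdot i!},p_\eps)$ vanishes for large $i$, which is a contradiction.
\end{proof}

\ssec{}
Finally, consider the projective line, for which \cite{GK} expects a negative answer. Here a theory
of the above kind is impossible for lack of functions: {\it a function $\phi$ on
$\bF\cup\{\infty\}$ whose pull-back to $SL_2(\bF)$ under an orbit map is smooth must be constant.}

Indeed, smoothness on $SL_2(\CO)$ gives $m$ such that $\phi(a)=\phi(\infty)$ whenever $v(a)\leq-m$.
Smoothness on a unipotent subgroup shows that $\phi$ is locally constant on each $t^{-n}\CO$. For
$n\geq m$, the elements with $v(a)=-n$ are dense in $t^{-n}\CO$. So $\phi=\phi(\infty)$ everywhere.

\end{document}
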